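# Inflexibility of hyperbolic cone-manifolds by a single iteration

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brock and Bromberg proved that a geometrically finite hyperbolic cone-manifold with a wide tube about its singular locus deforms to cone angle zero, with bi-Lipschitz distortion decaying exponentially away from the tube. We give a short, self-contained proof, including the existence of the deformation. We change the cone angle by an explicit formula and correct the resulting almost flat connection by one iteration in a weighted Sobolev space. Existence, the bi-Lipschitz bound and the decay all come from the same estimate.

## 1. The theorem

Manifolds are connected and oriented. A *tube* is a standard neighbourhood of a closed geodesic, singular or not, with metric
$$d\rho^2+\cosh^2\!\rho\,dl^2+\sinh^2\!\rho\,d\vartheta^2 .$$
*Cusps* have rank two, and cone angle $0$ means a cusp. A *funnel* is a product $S\times[0,\infty)$ with a hyperbolic metric $dr^2+I_r$, where $S$ is closed and the level surfaces are strictly convex. The endpoints of its normal rays form its conformal boundary. The conformal structure there is that of $\mathrm I+2\,\mathrm{II}+\mathrm{III}$, formed from the fundamental forms of any level surface.

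A cone-manifold with compact singular link $\Sigma$ is *geometrically finite* if, outside a compact set, it is a finite union of cusps and funnels. This is the class considered in [BB3], since the level sets of a defining function for the conformal boundary are strictly convex near that boundary. A point is *$\epsilon$-thick* if its injectivity radius is at least $\epsilon$.

**Theorem.** *Let $\alpha_0,L,\epsilon>0$, $B>1$ and $0<\nu<1$. The following holds for all sufficiently large $R$, depending only on these numbers.*

*Let $(M,g)$ be a geometrically finite hyperbolic cone-manifold with all cone angles $\alpha<\alpha_0$. Suppose $\Sigma$ has length at most $L$ and an embedded tubular neighbourhood of radius $R+1$. Let $U$ be its neighbourhood of radius $R$.*

*Then there is a smooth family $g_t$, $t\in[0,\alpha]$, of geometrically finite hyperbolic cone-metrics with cone angles $t$, with $g_\alpha=g$, and with the same conformal boundary as $g$. The identity maps $\phi_t:(M\setminus U,g)\to(M\setminus U,g_t)$ have the following properties.*

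1. *Each component of $U$ is also a tube for $g_t$ (a cusp if $t=0$), with boundary area independent of $t$. The map $\phi_t$ is $B$-bi-Lipschitz.*
2. *If $p\in M\setminus U$ is $\epsilon$-thick for $g$, then*
$$\log\operatorname{bilip}(\phi_t,p)\le(\log B)\,e^{-\nu\operatorname{dist}_g(p,U)}.$$
3. *Suppose $\epsilon$ is at most a universal constant $\epsilon_0$. On each nonsingular $\epsilon$-Margulis tube or cusp $W$ of $g$, the same bound holds with $\operatorname{dist}_g(W,U)$ in the exponent.*

Parts 1 and 2 are the main theorem of Brock and Bromberg [BB3, Theorem 1.1], with $C_1=\log B$ and any $C_2<1$. Part 3 adds a pointwise estimate in the thin part. We do not treat their separate theorems on lengths and Schwarzian derivatives.

Their printed Theorem 1.1 omits the hypothesis of an embedded tube and has $M_\alpha\setminus U_\alpha$ for $U_\alpha$ in the exponent. We follow their Theorems 3.1 and 3.2 on both points. We also leave a margin between $U$ and the maximal tube, because part 1 is false without one (§7). If only the $R$-tube is embedded, apply the theorem with $R-1$. All the estimates then hold outside the $R$-tube, and the boundary tori are matched at radius $R-1$.

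### Previous proofs

The proof in [BB3] combines two theorems.

* Bromberg's drilling theorem [Br3] supplies the family and the bi-Lipschitz maps. It builds on the Hodge theory and deformation theory of Hodgson and Kerckhoff [HK1–3], their extension to infinite volume [Br1, Br2], and the drilling theorem of [BB1].
* The inflexibility theorem for harmonic strain fields [BB2] supplies the decay.

Futer, Purcell and Schleimer [FPS] made the cone-deformation method effective for short geodesics. Hamenstädt and Jäckel [HJ] proved drilling theorems and decay estimates by perturbing almost Einstein metrics. Their results concern smooth manifolds of finite volume and do not give cone-deformations. I know of no proof of the full theorem other than that of [BB3].

### What is new

The proof below uses none of these results. It needs no Hodge theory on cone-manifolds, local rigidity, continuation in the cone angle, or geometric limits.

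It rests on two observations. First, tubes and cusps belong to one family of flat connections, which is affine in a shape parameter that does not affect the cone angle (§2). Second, a correction computed on a cusped manifold can be moved into this family at the cost of just *one* power of the diameter of a torus (Lemma 4). At radius $\rho$ in a singular tube that diameter is $O(e^\rho)$, while the tube differs from a cusp by $O(e^{-2\rho})$. The product is small, so the iteration converges.

Several ideas are borrowed. Flattening a Cartan connection by iteration is due to Min-Oo and Ruh [MR]. Lemma 3 combines the formula of Matsushima and Murakami [MM] with Agmon's weights [Ag]. Replacing a tube by a cusp is due to Kerckhoff (see [Ko]). Treating tori of small diameter by an ODE, and the remaining thin part by counting preimages, follows [HJ], which builds on [Ba].

We use only standard tools: the thick–thin decomposition, Bishop–Gromov comparison, interior elliptic and Sobolev estimates, Seeley's extension operator, and compactness of quasiconformal maps.

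## 2. Flat connections and tubes

Let $(X,\hat g)$ be an oriented Riemannian 3-manifold. Give $E=TX\otimes\mathbb C$ its Hermitian metric and its complex bilinear cross product. Forms take values in $E$, and $\times$ is combined with the wedge product.

A connection preserving $\times$ is written $d_A=d+A\times$ in a positive orthonormal frame. Here $A=\omega+i\theta$, where $\omega$ is a metric connection on $TX$ and $\theta$ is a $TX$-valued 1-form. The curvature $F_A=dA+\frac12A\times A$ satisfies
$$d_A^2=F_A\times,\qquad d_AF_A=0,\qquad F_{A+a}=F_A+d_Aa+\tfrac12a\times a. \tag{1}$$
The equation $F_A=0$ reads
$$d\theta+\omega\times\theta=0,\qquad d\omega+\tfrac12\omega\times\omega=\tfrac12\theta\times\theta .$$
For invertible $\theta$, these are Cartan's structure equations saying that $|\theta|^2$ is a hyperbolic metric with Levi-Civita connection $\omega$. The *Cartan connection* $\hat A$ of $\hat g$ has $\theta=\mathrm{id}$ and $\omega$ the Levi-Civita connection $\nabla$ of $\hat g$.

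**The model.** Use coordinates $z=x+iy\in\mathbb C/\Lambda$ and $r\in\mathbb R$, where $\Lambda$ is a lattice. Put
$$\mathbf n_0=ie_3,\qquad \mathbf n_\pm=e^{\pm r}(ie_1\pm e_2).$$
Then $\mathbf n_0\times\mathbf n_\pm=\mp\mathbf n_\pm$ and $\mathbf n_+\times\mathbf n_-=-2\mathbf n_0$. For a function $c=c(r)$ and a constant $\mu\in\mathbb C$, define
$$A_{c,\mu}=\mathbf n_0\,dr+(\mathbf n_++c\,\mathbf n_-)(dz+\mu\,dx). \tag{2}$$
Since $\partial_r\mathbf n_\pm+\mathbf n_0\times\mathbf n_\pm=0$, its curvature is
$$c'(r)\,\mathbf n_-\,dr\wedge(dz+\mu\,dx). \tag{3}$$
Suppose $c$ is real and $|\mu|<1$, and write $z+\mu x=x'+iy'$. The associated metric is
$$g_{c,\mu}=dr^2+(e^r+ce^{-r})^2dx'^2+(e^r-ce^{-r})^2dy'^2 .$$
For $c=0$ this is a cusp. For constant $c>0$ it is the tube metric on $\{e^{2r}>c\}$, with
$$\rho=r-\log\sqrt c,\qquad l+i\vartheta=2\sqrt c\,(x'+iy').$$

Thus any level torus of a tube or cusp has coordinates *centred* at it, in which the torus is $\{r=0\}$ and the metric is $g_{c,0}$. Here $c=e^{-2\rho}$, where $\rho$ is the radius of the torus, taken to be $\infty$ in a cusp. The meridian of a tube is a purely imaginary element of $\Lambda$, so $dx$ vanishes on it. Consequently:

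> Replacing $g_{c,0}$ by $g_{\tau^2c,\mu}$ multiplies the cone angle by $\tau$, whatever the value of $\mu$.

Fix a smooth nondecreasing function $\chi$ equal to $0$ on $(-\infty,\frac13]$ and $1$ on $[\frac23,\infty)$. To *open* a tube at a level torus, remove the core, replace $c$ by $\chi(r-1)c$ in centred coordinates, and let $r$ run to $-\infty$. The result is a cusp on $r\le1$ and is unchanged on $r\ge2$. For small $c$, its curvature tensor differs from the hyperbolic one by $O(c)$ in each $C^k$ norm. Opening a cusp does nothing.

## 3. A complete background metric

Fix $\lambda$ with $\max(\nu,\frac12)<\lambda<1$. Choose $\epsilon_0\le\frac1{10}$ so that $2\epsilon_0$ is a Margulis constant for 3-manifolds with curvature in $[-2,-\frac12]$. Decreasing $\epsilon$ strengthens part 2, so assume $\epsilon\le\epsilon_0$.

We shall first choose a large radius $\rho_*$, and then $R\ge\rho_*+5$ much larger. Put
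$$\kappa=e^{-2\rho_*},\qquad D=2+(\alpha_0+L)e^{\rho_*}.$$
Then $D\kappa\to0$ as $\rho_*\to\infty$.

Constants $C,C_k$ depend only on $\lambda$ and $k$. Constants $K,K_k$ may also depend on $\alpha_0,L,\epsilon,\rho_*$. None depends on $M$, $R$ or $t$.

**Lemma 1.** *There are finitely many disjoint open tubes and cusps $V_j\subset M$ whose union consists of $U$ and the $\epsilon$-thin points outside $U$. Each component of $\Sigma$ is the core of one of them, of radius $R_j\ge R$.*

*Proof.* Temporarily open the singular tubes at radius $\rho_*$. This gives a complete metric on $M\setminus\Sigma$ with curvature in $[-2,-\frac12]$. Its injectivity radius is large far out in the funnels.

By the thick–thin decomposition [BGS, §10], its $\epsilon$-thin part has finitely many components $W=\tilde W/\Gamma$. Here $\Gamma$ is the stabilizer of a set $Y\subset\tilde W$, which is a geodesic line or a horoball covering a cusp end. The connected set $\tilde W$ consists of the points moved less than $2\epsilon$ by a nontrivial element of $\Gamma$.

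Suppose $W$ meets one of the opened $R$-tubes. A short essential loop based there lies in the $(R+1)$-tube, and it shortens when pushed radially inward. So $W$ is the component containing the end of that tube.

Let $Y'$ be the largest open metric neighbourhood of $Y$ inside $\tilde W$. By the last paragraph, $Y'$ meets no opened tube other than its own, if it has one. In normal coordinates it therefore carries the standard metric of a tube, a cusp or an opened tube. It is convex, and it has isometries that commute with $\Gamma$ and act transitively on $\partial Y'$. So each element of $\Gamma$ has constant displacement on $\partial Y'$. By maximality $\partial Y'\not\subset\tilde W$. Hence $\partial Y'$ misses $\tilde W$, and $\tilde W=Y'$.

Now return to $g$, and enlarge each singular tube to radius $R$ if it is smaller. ∎

The *depth* of a point of $V_j$ is its distance to $\partial V_j$. Since $\partial V_j$ is thick, a level torus of depth $h$ and radius at least $1$ has systole at least $\epsilon e^{-h}/C$.

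Call a level torus *small* if it has radius at least $\rho_*$, depth at least $5$, and intrinsic diameter at most $1$.

* If $V_j$ contains a small torus, let $T_j$ be the outermost one. This case includes every cusp.
* If a singular $V_j$ contains none, let $T_j$ be its torus of radius $\rho_*$.
* Leave the remaining $V_j$ alone.

In coordinates centred at $T_j$ we have
$$g=g_{c_j,0},\qquad 0\le c_j\le\kappa,\qquad\operatorname{diam}(\mathbb C/\Lambda_j)\le D .$$

Open at every $T_j$, and call the result $(X,\hat g)$. It is complete and negatively curved, with universal bounds on its curvature and each derivative of it. Let $Z_j=\{r\le0\}$ be the cusp bounded by $T_j$, and let $N$ be the complement of the interiors of the $Z_j$.

On each opened $V_j$, trivialize $E$ by the unit vectors in the directions $x,y,r$, chosen positively oriented. Then $\hat A=A_{0,0}$ on $r\le1$ and $\hat A=A_{c_j,0}$ on $r\ge2$. Everywhere on $X$ we have $|\nabla^kF_{\hat A}|\le C_k\kappa$.

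**The weight.** Let $h$ be the depth function on $X$, equal to zero outside the $V_j$. Let $m$ be the $\hat g$-distance to $\hat U$, the union of the regions cut off by the tori $\partial U$ in the opened singular tubes. Define
$$w=e^{\lambda\max(h,m)},\qquad \|u\|_{k,Y}^2=\sum_{l\le k}\int_Yw^2|\nabla^lu|^2 .$$
A smooth form is *admissible* on $Y$ if all these norms are finite.

The function $\log w$ is $\lambda$-Lipschitz. There are constants $w_j$ with
$$C^{-1}w_j\le w\le Cw_j\ \text{ on } |r|\le1,\qquad w\ge C^{-1}w_je^{\lambda r}\ \text{ on }Z_j. \tag{4}$$
Indeed, either $T_j$ is small, or its collar lies in $\hat U$, where $w$ depends only on $r$.

For large $\rho_*$ we also have
$$\lambda\, m(p)\ge\nu\operatorname{dist}_g(p,U)\qquad(p\in N). \tag{5}$$
To see this, note that a shortest $\hat g$-path to $\hat U$ can enter $Z_j$ only if $T_j$ is small. It then either ends with a radial segment, or leaves after length at most $2$ and so stays in $r\ge-1$. Its $g$-length is therefore at most $1+C\kappa$ times its $\hat g$-length.

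**Lemma 2.** *For $p\in N$,*
$$|u(p)|\le K\,e^{h(p)/2}\,w(p)^{-1}\|u\|_{2,N}\le K\|u\|_{2,N}.$$
*Hence $\|u\times v\|_{k,N}\le K_k\|u\|_{k,N}\|v\|_{k,N}$ for $k\ge3$.*

*Proof.* We first show that the unit ball about $p\in N$ has volume at least $e^{-h(p)}/K$. This is clear if $h(p)=0$.

Suppose $p$ lies on a level torus of radius at least $\rho_*$ and diameter at least $1$. Put $\sigma=\epsilon e^{-h(p)}/C$. Along a minimizing segment of length $\frac12$ from $p$ in this torus, we can centre at least $1/(C\sigma)$ disjoint embedded discs of radius $\sigma$. Their total area is at least $\sigma/C$, which gives the bound.

From any other point of $N$, moving radially outward by at most $\rho_*+5$ reaches a point of one of these two kinds. Bishop–Gromov comparison then gives the bound at the original point.

Every $p\in N$ lies in a closed unit ball $\mathcal B\subset N$. The corresponding ball in the universal cover maps to $\mathcal B$ with multiplicity at most $C/\operatorname{vol}\mathcal B$. Indeed, if one point has $n$ preimages in it, then every point of $\mathcal B$ has at least $n$ preimages in the concentric ball of radius $3$. The Sobolev inequality upstairs now gives
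$$|u(p)|^2\le\frac{C}{\operatorname{vol}\mathcal B}\sum_{l\le2}\int_{\mathcal B}|\nabla^lu|^2 .$$
This proves the first claim, since $w\ge e^{h/2}$.

In each term of the Leibniz formula of order at most $k$, one factor has at most $k-2$ derivatives. Bounding that factor pointwise proves the second claim. ∎

## 4. The linear problem

Write $\hat d=d_{\hat A}$ and $\Delta=\hat d\hat d^*+\hat d^*\hat d$.

**Lemma 3.** *If $f$ is admissible on $X$, then $\Delta u=f$ has a unique $L^2$ solution. It satisfies $\|u\|_{k+2,X}\le C_k\|f\|_{k,X}$.*

*Proof.* We have $\hat d=d_\nabla+\Theta$, where $\Theta=\sum e^l\wedge\Theta_l$ and $\Theta_l=ie_l\times$. The operator $\Theta$ is parallel and each $\Theta_l$ is Hermitian. Hence
$$d_\nabla\Theta^*+\Theta^*d_\nabla=\sum\Theta_l\nabla_l=-(d_\nabla^*\Theta+\Theta d_\nabla^*),$$
and the cross terms in $\Delta$ cancel.

On 0-forms, $|\Theta u|^2=2|u|^2$. On 1-forms, viewed as matrices, $*\Theta u=i\big((\operatorname{tr}u)\,\mathrm{id}-u^{\mathsf T}\big)$, so $|\Theta u|^2=|u|^2+|\operatorname{tr}u|^2$. The Hodge star gives the same formulas for $\Theta^*$ in degrees $3$ and $2$. Thus, for compactly supported $u$,
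$$Q(u):=\int|\hat du|^2+|\hat d^*u|^2\ \ge\int|\Theta u|^2+|\Theta^*u|^2\ \ge\int|u|^2 .$$
The Riesz representation theorem gives a solution $u\in L^2$, which is smooth by ellipticity.

For any $L^2$ solution and any compactly supported real Lipschitz function $\varphi$, integration by parts gives
$$\operatorname{Re}\int\varphi^2\langle f,u\rangle=Q(\varphi u)-\int|d\varphi|^2|u|^2\ \ge\int(\varphi^2-|d\varphi|^2)|u|^2 .$$
By completeness, the inequality between the outer terms extends to bounded Lipschitz $\varphi$. Take $\varphi=\min(w,n)$ and let $n\to\infty$. We obtain
$$(1-\lambda^2)\|u\|_{0,X}\le\|f\|_{0,X},$$
which also proves uniqueness.

Finally, apply interior elliptic estimates on unit balls in the universal cover. Multiply the squared estimates by $w^2$ and integrate over centres in $X$. The injectivity radius does not enter, because for $\psi\ge0$
$$\int_X\Big(\int_{\mathcal B(\tilde p,s)}\tilde\psi\Big)dp=\int_X\psi(p)\operatorname{vol}\mathcal B(\tilde p,s)\,dp ,$$
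where tildes denote lifts. ∎

The next lemma says that an almost closed form on a cusp is almost a multiple of $\beta=\mathbf n_+dx$, up to an exact form.

**Lemma 4.** *Let $a$ be an admissible 1-form on $Z=Z_j$, and let $Z'=\{-1\le r\le0\}$. There are $\mu\in\mathbb C$ and a smooth 1-form $\eta$ on $Z$ supported in $Z'$, both linear in $a$, such that $a=\mu\beta+\eta$ near $r=0$. For $k\ge1$,*
$$\|\mu\beta\|_{k,Z'}+\|\eta\|_{k,Z'}\le C_kD\|a\|_{k,Z},\qquad\|\hat d\eta\|_{k,Z'}\le C_kD\|\hat da\|_{k,Z}.$$

*Proof.* Write forms in the frame $\mathbf n_+,\mathbf n_0,\mathbf n_-$. On $r\le1$, acting on coefficients,
$$\hat d=d+dz\wedge J,\qquad J\mathbf n_-=-2\mathbf n_0,\quad J\mathbf n_0=\mathbf n_+,\quad J\mathbf n_+=0. \tag{6}$$
In particular $\hat d^2=0$ and $\hat d\beta=0$. By (4), our norms on $|r|\le1$ are uniformly equivalent to $w_j$ times the Euclidean Sobolev norms of the coefficients.

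It suffices to decompose $a=\mu\beta+\hat d\sigma+\xi$ on $Z'$, with
$$\|\mu\beta\|_{k,Z'}+\|\sigma\|_{k,Z'}\le C_kD\|a\|_{k,Z},\qquad\|\xi\|_{k,Z'}\le C_kD\|\hat da\|_{k,Z}.$$
Indeed, with $\psi=\chi(r+1)$ we can then take
$$\eta=\psi\,(a-\mu\beta)+\sigma\,d\psi,\qquad\text{for which}\qquad \hat d\eta=\psi\,\hat da+d\psi\wedge\xi .$$
Averaging over $\mathbb C/\Lambda_j$ commutes with $\hat d$, and the bounds in (4) do not depend on $z$. So we may treat the mean of $a$ and the remainder separately.

*Forms of mean zero.* Every nonzero vector in the lattice dual to $\Lambda_j$ has length at least $1/(2D)$. By Fourier series, $\partial_{\bar z}^{-1}$ has norm at most $CD$ on functions of mean zero, in every Euclidean Sobolev norm. Let $\iota$ be contraction with $\partial_{\bar z}$. Since $\iota\,dz=0$, Cartan's formula and (6) give $\hat d\iota+\iota\hat d=\partial_{\bar z}$. Take
$$\mu=0,\qquad\sigma=\partial_{\bar z}^{-1}\iota a,\qquad\xi=\partial_{\bar z}^{-1}\iota\,\hat da .$$

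*Invariant forms.* Write $a=a_r\,dr+u\,dz+v\,d\bar z$, with coefficients depending only on $r$. Then
$$\hat da=(u'-Ja_r)\,dr\wedge dz+v'\,dr\wedge d\bar z+Jv\,dz\wedge d\bar z .$$
Let subscripts $\pm$ denote $\mathbf n_\pm$-components. Put $\mu=2v_+(0)$ and $\sigma(r)=\sigma(0)+\int_0^ra_r$, where $\sigma(0)\in\operatorname{span}(\mathbf n_0,\mathbf n_-)$ solves
$$J\sigma(0)=u(0)-u_-(0)\mathbf n_--v_+(0)\mathbf n_+ .$$
The bounds for $\mu\beta$ and $\sigma$ follow from the one-dimensional Sobolev inequality. The remainder $\xi=a-\mu\beta-\hat d\sigma$ satisfies
$$\partial_r\xi=(u'-Ja_r)\,dz+v'\,d\bar z,$$
$$\xi(0)=u_-(0)\,\mathbf n_-\,dz+\big(v(0)-v_+(0)\mathbf n_+\big)d\bar z .$$
So $\partial_r\xi$ is controlled by $\hat da$. The last term of $\xi(0)$ is controlled by $Jv(0)$, and hence also by $\hat da$.

It remains to bound $u_-(0)$. We have $|\mathbf n_-dz|^2=4e^{-4r}$, and the volume form is $e^{2r}dx\,dy\,dr$. By (4), $u_-$ is therefore square integrable on $(-\infty,0]$ against $e^{-2(1-\lambda)r}dr$. So is $u_-'$, which is the coefficient of $\mathbf n_-\,dr\wedge dz$ in $\hat da$. Thus $u_-(0)=\int_{-\infty}^0u_-'$, and Cauchy–Schwarz gives
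$$w_j^2\operatorname{area}(\mathbb C/\Lambda_j)\,|u_-(0)|^2\le C\|\hat da\|_{0,Z}^2 .\qquad∎$$

From now on $\|\cdot\|_k$ means $\|\cdot\|_{k,N}$.

**Proposition 5.** *Let $\tilde c_j\in\mathbb C$ satisfy $|\tilde c_j|\le2\kappa$. There is a linear operator $P$, affine in the $\tilde c_j$, from admissible 2-forms on $X$ supported in $N$ to smooth 1-forms on $X$, with the following properties. On each $Z_j$, the form $Pf$ is a constant multiple of $(\mathbf n_++\tilde c_j\mathbf n_-)dx$. For all $k\ge0$,*
$$\|Pf\|_{k+1}\le C_kD\|f\|_k,\qquad\|f-\hat dPf\|_{k+1}\le C_kD\big(\|\hat df\|_k+\kappa\|f\|_k\big).$$

*Proof.* Solve $\Delta u=f$ and put $a=\hat d^*u$. Then $\|a\|_{k+1,X}\le C_k\|f\|_k$ and $f-\hat da=\hat d^*\hat du$. Since $\hat du$ has top degree,
$$\Delta(\hat du)=\hat d(f-\hat da)=\hat df-F_{\hat A}\times a .$$
A second application of Lemma 3 gives
$$\|f-\hat da\|_{k+1,X}\le C_k\big(\|\hat df\|_k+\kappa\|f\|_k\big). \tag{7}$$
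As $f$ vanishes on the $Z_j$, this also bounds $\hat da$ there. Apply Lemma 4 on each $Z_j$ to obtain $\mu_j$ and $\eta_j$.

Seeley [Se] constructs numbers $\gamma_l$, $l\ge0$, with $\sum|\gamma_l|2^{lk}<\infty$ and $\sum\gamma_l(-2^l)^k=1$ for all $k\ge0$. Extend $\eta_j$ to $r>0$ by
$$\sum_l\gamma_l\Phi_l^*\eta_j,\qquad\Phi_l(r,z)=(-2^lr,z),$$
where the pullbacks act on coefficients in the frame $\mathbf n_+,\mathbf n_0,\mathbf n_-$. The extension is smooth and supported in $|r|\le1$. The extension operator is bounded in each Sobolev norm, and it commutes with $\hat d$ by (6).

Define $Pf=\mu_j(\mathbf n_++\tilde c_j\mathbf n_-)dx$ on $Z_j$, and on $N$ put
$$Pf=a-\sum_j\eta_j+\sum_j\mu_j\tilde c_j\,(1-\chi(r))\,\mathbf n_-\,dx .$$
The two expressions agree just inside each $Z_j$, so $Pf$ is smooth. The estimates follow from (7) and Lemma 4, the last sum contributing at most $C_kD\kappa\|f\|_k$. The regions for different $j$ are disjoint, so squared norms add and the number of tubes does not enter. ∎

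## 5. The iteration

Let $q\in\mathbb C$ with $|q|<2$. Eventually $q$ will be $(t/\alpha)^2$. Put $\tilde c_j=qc_j$ for singular tubes and $\tilde c_j=c_j$ otherwise.

Define a connection $A_0$ as follows. Outside the opened $V_j$ it is $\hat A$. On each opened $V_j$ it is $A_{c,0}$, with
$$c=\tilde c_j+(c_j-\tilde c_j)\,\chi(2-h).$$
Then $|\nabla^k(A_0-\hat A)|\le C_k\kappa$ on $N$.

By (3), the curvature $F_0$ of $A_0$ is supported in the shells $1\le h\le2$ of the singular tubes. Let $\ell_j$ be the core length of such a tube. Its shell has volume at most $C\alpha\ell_je^{2R_j}$. On the shell, $|\nabla^kF_0|\le C_ke^{-2R_j}$ and $w\le Ce^{R_j-R}$. Therefore
$$\|F_0\|_k^2\le C_k\sum_j\alpha\ell_j\,e^{-2R}\le C_k\,\alpha_0L\,e^{-2R}. \tag{8}$$

Now iterate:
$$F_n=F_{A_n},\qquad a_n=PF_n,\qquad A_{n+1}=A_n-a_n .$$
Since (2) is affine in $\mu$, every $A_n$ has the form $A_{\tilde c_j,\mu}$ on $Z_j$. It is flat there, so $F_n$ is supported in $N$.

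Put $b_n=A_n-\hat A=b_0-\sum_{l<n}a_l$. By (1),
$$\hat dF_n=-b_n\times F_n,\qquad F_{n+1}=(F_n-\hat dPF_n)-b_n\times a_n+\tfrac12a_n\times a_n .$$
Proposition 5 and Lemma 2 give, for $k\ge3$,
$$\|F_{n+1}\|_{k+1}\le\Big(C_kD\kappa+K_k\sum_{l\le n}\|F_l\|_k\Big)\|F_n\|_k. \tag{9}$$
In particular every $F_n$ is admissible, so the iteration is defined.

**Fix $\rho_*$** large enough for §3 and so that $C_3D\kappa\le\frac14$. By (8), **for large $R$** we have $2K_3\|F_0\|_3\le\frac14$. Induction on $n$ in (9) then gives
$$\|F_n\|_3\le2^{-n}\|F_0\|_3 .$$
Because (9) gains a derivative, induction on $k$ gives $\|F_n\|_k=O(2^{-n})$ for every $k$, uniformly in $q$.

So $A_n$ converges smoothly to a flat connection $A$, with
$$\|A-A_0\|_4\le Ke^{-R},\qquad A=A_{\tilde c_j,\mu_j}\ \text{ on }Z_j \tag{10}$$
for some constants $\mu_j$. Each $A_n$ is polynomial in $q$, so $A$ is holomorphic in $q$. For $q=1$ we have $F_0=0$ and $A=A_0$.

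## 6. Proof of the theorem

### The cone-metrics

Take $\tau=t/\alpha$ and $q=\tau^2$. Let $g^0=|\operatorname{Im}A_0|^2$ and $g^1=|\operatorname{Im}A|^2$. On $N$, the metric $g^0$ equals $g$ outside the singular $V_j$. In those tubes it differs from $g$ by $O(e^{-2\rho})$ at radius $\rho\ge1$.

By (10) and Lemma 2, with $\delta=Ke^{-R}$,
$$|g^1-g^0|+|\nabla(g^1-g^0)|\le\delta\,\frac{e^{h/2}}{w}\le\delta\ \text{ on }N,\qquad|\mu_j|\le\delta\min_{T_j}\frac{e^{h/2}}{w}. \tag{11}$$
For large $R$ the form $\operatorname{Im}A$ is thus invertible on $N$, and $g^1$ is hyperbolic there. On $Z_j$ we have $g^1=g_{\tilde c_j,\mu_j}$. Keep the part $e^{2r}>\tilde c_j$ and take the metric completion. There are three cases.

* A cusp remains a cusp, with metric within $C|\mu_j|$ of $g$.
* In a nonsingular tube, in the original cylindrical coordinates,
$$g^1=d\rho^2+(1+\operatorname{Re}\mu_j)^2\cosh^2\!\rho\,dl^2+\sinh^2\!\rho\,(d\vartheta+\operatorname{Im}\mu_j\,dl)^2 .$$
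This is smooth across the core and within $C|\mu_j|$ of $g$.
* A singular tube acquires cone angle $\tau\alpha=t$, by §2. In terms of the old radial coordinate, the new tube is $e^\rho>\tau$. Identify the old tube with it by $e^\rho\mapsto e^\rho-(1-\tau)(1-\chi(\rho))$, which is the identity for $\rho\ge1$.

So $g^1$ is a complete cone-metric on $M$ of angle $t$, with cusps along $\Sigma$ when $t=0$. On $M\setminus\Sigma$ it depends smoothly on $t$, and it equals $g$ when $t=\alpha$. Outside the $(R-1)$-neighbourhood of $\Sigma$ it is within $C\delta$ of $g$.

To control both the funnels and $\partial U$, we use one elementary fact.

**Lemma 6.** *Let $S$ be a closed surface, and let $g^0=dr^2+I_r$ be a metric on $S\times[0,b)$, $b\le\infty$, with $\operatorname{Hess}r\ge\frac12I_r$. Let $g^1$ be a hyperbolic metric within $\delta$ of $g^0$ in $C^1$, where $\delta$ is below a universal constant. Then the $g^1$-geodesics normal to $S\times0$ foliate $S\times[0,b)$. Their arclength $r'$ is a smooth function, and*
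$$|r'-r|\le C\delta r,\qquad|dr'-dr|\le C\sqrt\delta .$$

*Proof.* Along such a geodesic, $\dot r(0)\ge1-C\delta$ and $\ddot r\ge\frac12(1-\dot r^2)-C\delta$. The right side is positive when $0\le\dot r<1-4C\delta$. Hence $\dot r=1+O(\delta)$ throughout, and the geodesic crosses every level once, transversally.

There are no focal points, since $S\times0$ is convex for $g^1$. The induced map from $S\times0$ to each level is therefore a local diffeomorphism homotopic to the identity, and so a diffeomorphism. The estimates follow from $|dr'|=1$, $|dr|=1+O(\delta)$ and $\langle dr,dr'\rangle=\dot r$, all computed in $g^1$. ∎

### The conformal boundary

Far out in a funnel of $g$ we have $h=0$ and $w\to\infty$. So $g^1-g\to0$ in $C^1$, by (11). By Lemma 6, the region beyond any sufficiently distant level surface is a funnel for $g^1$. Thus $g^1$ is geometrically finite.

Let $\Omega$ and $\Omega^1$ be the old and new conformal boundaries of this end. Identify the level $r=s$ with $\Omega$ along the $g$-normal rays. Following the $g^1$-normal rays from that level gives a diffeomorphism $G_s:\Omega\to\Omega^1$. The two forms $\mathrm I+2\,\mathrm{II}+\mathrm{III}$ of the level have ratio tending to $1$. So $G_s$ is $(1+o(1))$-quasiconformal as $s\to\infty$.

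Both families of rays escape at linear speed through a fixed $g^1$-funnel, whose cross-sections expand exponentially. Their projections to $\Omega^1$, from level $s$ onward, therefore have length tending uniformly to $0$. Hence the identity of $M$ extends continuously to the conformal boundary, with boundary map the uniform limit of the $G_s$. This limit has degree one, so by compactness of quasiconformal maps it is a conformal homeomorphism. The conformal boundary is unchanged.

### Matching the tubes

Consider one singular tube, and let $r=s$ be its component of $\partial U$. Then $s\le R$ and $c_j=e^{2s-2R}$. The region $r<s+1$ is embedded and meets the other $V_l$ only at depth at most $1$. On it, $g^0$ therefore has the form $g_{c(r),0}$.

Apply Lemma 6 on $0\le r<s+1$, if this region is nonempty, and put $r'=r$ on $r\le0$. For $|s'-s|\le\frac12$, the set $\{r'<s'\}$ is a tube or cusp for $g^1$. Its boundary has area
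$$(1+\operatorname{Re}\mu_j)\big(e^{2s'}-\tilde c_j^{\,2}e^{-2s'}\big)\operatorname{area}(\mathbb C/\Lambda_j).$$
This equals the original area for a unique $s'$, which depends smoothly on $t$ and satisfies $|s'-s|\le C\delta$.

Let $\psi$ be a fixed bump function equal to $1$ on $[-\frac14,\frac14]$ and supported in $[-\frac12,\frac12]$. Put
$$\Psi(r,z)=\Big(r+\psi(r-s)\big[(r'-s')-(r-s)\big],\ z\Big).$$
By Lemma 6, $\Psi$ is within $C(\sqrt\delta+R\delta)$ of the identity in $C^1$. This tends to $0$ as $R\to\infty$. So $\Psi$ is a diffeomorphism, and it carries $\{r'<s'\}$ onto $\{r<s\}$.

Do this in every singular tube, extend $\Psi$ by the identity, and set $g_t=\Psi_*g^1$. When $t=\alpha$, the map $\Psi$ is the identity and $g_\alpha=g$. For large $R$,
$$\log\operatorname{bilip}(\phi_t,\cdot)\le C(\sqrt\delta+R\delta)\le e^{-1}\log B\qquad\text{on }M\setminus U .$$
This proves part 1. It also proves parts 2 and 3 when the distance to $U$ is at most $1$.

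### The decay

At distance more than $1$ from $U$ we have $g_t=g^1$. An $\epsilon$-thick point $p\notin U$ lies in no $V_j$, so $h(p)=0$ and $g^0=g$ at $p$. By (11) and (5),
$$\log\operatorname{bilip}(\phi_t,p)\le C\delta\,e^{-\lambda m(p)}\le(\log B)\,e^{-\nu\operatorname{dist}_g(p,U)} .$$
This is part 2.

If $W$ is a nonsingular $V_j$, then $m\ge h+\min_{\partial W}m$ on $W\cap N$. Since $\lambda\ge\frac12$, inequality (5) gives
$$e^{h/2}/w\le e^{-\nu\operatorname{dist}_g(W,U)}\qquad\text{on }W\cap N .$$
So (11) gives the required bound on $W\cap N$, and its estimate for $\mu_j$ gives the bound on the rest of $W$. This is part 3. ∎

## 7. Two remarks on the statement

These remarks are not used in the proof.

**Thick points inside $U$.** At points of $U$ at distance at least $\epsilon$ from $\Sigma$, the formulas of §6 bound the distortion of the identity in terms of $\epsilon$ alone. So part 2 extends to them, with a larger constant in place of $\log B$.

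**A margin is necessary.** The Borromean rings with small cone angle $2\theta$ are assembled from eight Lambert cubes. Let $l$ be the length of a singular edge of a cube, and $2b$ the distance between two such edges. Trigonometry in a face gives
$$\sinh^2l\,(\sinh^2l+\cos^2\theta)=\sin^2\theta\cos^2\theta,\qquad\cosh2b=\frac{\cosh l}{\sin^2\theta}.$$
The three tubes first touch at radius $b$. Each boundary torus then has area
$$4\theta l\sinh2b=4\big(1-\tfrac{32}{45}\theta^4+O(\theta^6)\big),$$
whereas the three equal cusps at $\theta=0$ first touch at area $4$.

Fix a large $R$ and vary the cone angle so that $b\downarrow R$. The distance between the $R$-tubes tends to $0$, while the cusps of equal area stay a definite distance apart. So no uniform bi-Lipschitz bound between the complements can hold if $U$ may be arbitrarily close to the maximal tube.

## References

[Ag] S. Agmon, *Lectures on exponential decay of solutions of second-order elliptic equations*, Princeton Univ. Press, 1982.

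[BGS] W. Ballmann, M. Gromov, V. Schroeder, *Manifolds of nonpositive curvature*, Birkhäuser, 1985.

[Ba] R. Bamler, Construction of Einstein metrics by generalized Dehn filling, *J. Eur. Math. Soc.* 14 (2012).

[BB1] J. Brock, K. Bromberg, On the density of geometrically finite Kleinian groups, *Acta Math.* 192 (2004).

[BB2] J. Brock, K. Bromberg, Geometric inflexibility and 3-manifolds that fiber over the circle, *J. Topol.* 4 (2011).

[BB3] J. Brock, K. Bromberg, Geometric inflexibility of hyperbolic cone-manifolds, arXiv:1412.4635.

[Br1] K. Bromberg, Rigidity of geometrically finite hyperbolic cone-manifolds, *Geom. Dedicata* 105 (2004).

[Br2] K. Bromberg, Hyperbolic cone-manifolds, short geodesics, and Schwarzian derivatives, *J. Amer. Math. Soc.* 17 (2004).

[Br3] K. Bromberg, Drilling long geodesics in hyperbolic 3-manifolds, preprint, 2006.

[FPS] D. Futer, J. Purcell, S. Schleimer, Effective bilipschitz bounds on drilling and filling, *Geom. Topol.* 26 (2022).

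[HJ] U. Hamenstädt, F. Jäckel, Stability of Einstein metrics and effective hyperbolization in large Hempel distance, arXiv:2206.10438.

[HK1] C. Hodgson, S. Kerckhoff, Rigidity of hyperbolic cone-manifolds and hyperbolic Dehn surgery, *J. Differential Geom.* 48 (1998).

[HK2] C. Hodgson, S. Kerckhoff, Universal bounds for hyperbolic Dehn surgery, *Ann. of Math.* 162 (2005).

[HK3] C. Hodgson, S. Kerckhoff, The shape of hyperbolic Dehn surgery space, *Geom. Topol.* 12 (2008).

[Ko] S. Kojima, Deformations of hyperbolic 3-cone-manifolds, *J. Differential Geom.* 49 (1998).

[MM] Y. Matsushima, S. Murakami, On vector bundle valued harmonic forms and automorphic forms on symmetric Riemannian manifolds, *Ann. of Math.* 78 (1963).

[MR] Min-Oo, E. Ruh, Vanishing theorems and almost symmetric spaces of non-compact type, *Math. Ann.* 257 (1981).

[Se] R. Seeley, Extension of $C^\infty$ functions defined in a half space, *Proc. Amer. Math. Soc.* 15 (1964).
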